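# Breakdown of energy diffusion in FPU-β chains with binary isotopic disorder: Long times at zero temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of Fermi-Pasta-Ulam (FPU-β) chains with two isotopes show a localized excitation spreading diffusively. The second moment $M$ of the energy grows like $t$, the number $W$ of participating masses grows like $t^{1/2}$, and most of the energy lies in the higher frequency modes. It is proved that this regime cannot persist. The proof covers every mass ratio other than one, every concentration $0<c<1$, every energy, and almost every arrangement of the isotopes. A wide, compact packet that does not refocus needs a time longer than any power of $W$ to spread appreciably, whereas diffusion needs a time of order $W^2$. Spreading with $M\sim W^2\sim t^{2a}$ is therefore impossible for every $a>0$, unless the mean squared frequency of the packet tends to zero. At weak anharmonicity, each harmonic eigenstate keeps its energy for longer than any power of $1/\beta$. The main tool is a nonresonance estimate of arbitrary order for two-valued disorder.

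## I. Introduction

A chain of two isotopes is one of the simplest systems in which disorder and anharmonicity compete. If the springs are harmonic, the normal modes are localized [1–3], and energy placed in a mode stays there. Anharmonic springs couple the modes, and one would like to know how fast this coupling carries energy along the chain.

Snyder and Kirkpatrick [4] studied the question numerically, starting an FPU-β chain from a localized harmonic mode. Over the times simulated they found $M\propto t$ and $W\propto t^{1/2}$, and they inferred that the higher frequency modes held most of the energy. They extracted a transport coefficient and expected longer runs to behave similarly. Both measures matter, because $M$ can diverge in a harmonic chain even when the packet does not spread [5]. Simulations of pinned lattices give slower power laws [6,7].

Analytical work on other lattices suggests that such laws are transient [8]. For the random nonlinear Schrödinger chain with weak hopping, localization is known to survive beyond every power of the inverse coupling [9–11]. The closest result is due to De Roeck, Huveneers, and Prośniak [12], who treated the Klein-Gordon chain at fixed harmonic coupling. They constructed nearly conserved mode energies in the Gibbs state, and argued heuristically that a spreading packet must eventually slow down.

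These proofs do not apply to the isotopic chain, for two reasons. First, they control small denominators by varying a continuously distributed parameter, and here each mass has only two values. Eigenvalue spacings are understood for such disorder [13,14], but perturbation theory needs arbitrary integer combinations of frequencies. Second, the chain is unpinned, so there are modes of arbitrarily low frequency and arbitrarily long range.

Both difficulties are resolved below. Frequency combinations are controlled through transfer matrices at several frequencies at once, and the acoustic modes are handled by a finite hierarchy of scales. The outcome is a limit on spreading at any anharmonicity, including the value used in Ref. [4]. The theorems are in Sec. VI, and the probabilistic estimates are proved in the Appendix.

## II. Model

### A. FPU-β Chain

The masses $m_n$, $n\ge1$, are independent. Each equals $m_I\ne1$ with probability $c\in(0,1)$ and equals $1$ otherwise, where $m_I>0$. The end is fixed, $q_0=0$. With $r_n=q_n-q_{n-1}$, the site energies and the Hamiltonian are

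$$e_n=\frac{p_n^2}{2m_n}+\frac{r_n^2}{2}+\frac{\beta r_n^4}{4},\qquad E=\sum_{n\ge1}e_n,\qquad\beta>0. \tag{1}$$

The velocities are $v_n=p_n/m_n$, with $v_0=0$. The equations of motion are locally Lipschitz for square-summable $(r,p)$ and conserve $E$, so finite-energy solutions exist for all time.

Multiplying $r$ and $p$ by $\beta^{1/2}$ sets $\beta=1$ and replaces $E$ by $\beta E$. All proofs use these units. Prescribing finitely many masses, as in a pure section next to the wall, conditions on an event of positive probability and does not affect almost sure statements.

Below, $C$ and $\kappa$ denote large and small positive constants, and $\lambda_*=4/\min(1,m_I)$ bounds the squared harmonic frequencies.

### B. Transport Measures

The second moment, the number of participating masses, and the mean squared frequency are

$$M=\frac1E\sum_n n^2e_n,\qquad W=\frac{E^2}{\sum_ne_n^2},$$

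$$\Omega^2=\frac1{2E}\sum_n\left[(v_n-v_{n-1})^2+\frac{(r_{n+1}-r_n)^2}{m_n}\right]. \tag{2}$$

In a harmonic chain, $\Omega^2$ is the energy-weighted average of $\omega^2$. Reference [4] shares each spring between two sites, which changes $M$ and $W$ by bounded factors only.

At least $3/4$ of the energy lies in $n\le2\sqrt M$. Also, the energy current between neighbors is at most $C(e_n+e_{n+1})$, with $C$ depending on $\beta E$, so $|\dot M|\le C\sqrt M$. Therefore

$$W\le4\sqrt M\le C\left(\sqrt{M(0)}+|t|\right). \tag{3}$$

### C. Modes of a Segment

For a segment $\Lambda=[a,b]$, let $\mathcal A_\Lambda$ be the tridiagonal matrix with off-diagonal entries $-1$ and diagonal entries $2,\dots,2,1$. It describes a fixed left end and a free right end. The modes satisfy

$$\mathcal A_\Lambda\psi_j=\omega_j^2\,m\,\psi_j,\qquad\sum_nm_n\psi_j(n)^2=1,$$

and $\kappa/|\Lambda|\le\omega_j\le\lambda_*^{1/2}$.

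Put $\nabla\psi(n)=\psi(n)-\psi(n-1)$, with $\psi(a-1)=0$. The families $\sqrt m\,\psi_j$ and $\nabla\psi_j/\omega_j$ are both orthonormal bases. Define

$$z_j=\frac1{\sqrt2}\sum_{n\in\Lambda}\left[\frac{\nabla\psi_j(n)}{\omega_j}\,r_n+\mathrm i\,\psi_j(n)\,p_n\right],\qquad E_j=|z_j|^2. \tag{4}$$

The $E_j$ add up to the harmonic energy in $\Lambda$. The harmonic flow $\Phi_t$ of the isolated segment multiplies $z_j$ by $e^{-\mathrm i\omega_jt}$.

## III. Resonances

Call a mode *present at* $(x,R)$ if $|\psi_j(n)|>e^{-R}$ at some site with $|n-x|\le R$.

**Proposition 1.** *Fix an integer $d$, and let $R$ be a large integer. Let $\Lambda=[a,b]$ have at most $e^R$ sites and contain every site $n\ge1$ within $R^{10}$ of $x$. Outside an event of probability at most $\exp[-\frac12(\ln R)^2]$, the following hold.*

*(a) Each mode with $\omega_j\ge1/R$ has magnitude at most $e^{-3R}$ outside a set of diameter at most $2R^9$. The same is true, on the sites $n<b-R^9$, of any $\psi$ with $|\psi|\le e^R/2$ that solves the mode equation at every site except $b$, with $\omega^2\in[R^{-2},\lambda_*]$.*

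*(b) Take between one and $d$ distinct modes with $\omega_j\ge1/R$, all present at $(x,R)$, and integers $0<|k_j|\le d$. Then*

$$\Big|\sum_jk_j\omega_j\Big|\ge\exp[-(\ln R)^8]. \tag{5}$$

The proof is given in the Appendix. The bound (5) is weaker than a power of $R$. This is harmless, because $R$ will be tied to the logarithm of the energy density.

## IV. Length and Time Scales

Fix an order $\nu\ge2$, and let $\ell$ be a large integer. Define

$$R_0=\ell^\nu,\qquad R_{i+1}=\left\lceil\exp[(\ln R_i)^9]\right\rceil,\qquad I=2\nu^2,\qquad L=R_I^2. \tag{6}$$

Since $\ln L$ is bounded by a power of $\ln\ell$, we have $L=e^{o(\ell)}$. Divide the chain into consecutive segments of $L$ sites. This division only supplies coordinates; the dynamics is always that of the whole chain.

A site $x$ in a segment $\Lambda$ is *regular* if

- $\Lambda$ contains every site $n\ge1$ within $R_I$ of $x$, and
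- both conclusions of Proposition 1 hold with $d=2\nu$ and $R=R_0,\dots,R_{I-1}$.

A mode is *protected* if $\omega_j\ge1/R_0$ and it is present at $(x,R_0)$ for some regular $x$ in its segment.

**Lemma 1.** *Fix $N$, and let $X$ be the smallest multiple of $L$ with $X\ge\ell^{2N}e^\ell$. Almost surely, for all large $\ell$, site $1$ is regular and at most $X/R_0$ sites of $[1,X]$ are irregular.*

*Proof.* The expected irregular fraction, and the probability that site $1$ is irregular, are at most $2/R_I+I\exp[-\frac12(\ln R_0)^2]$. This decays faster than any power of $\ell$. Markov's inequality and the Borel-Cantelli lemma give the claim. ∎

The next lemma removes the frequency cutoff from all modes but one.

**Lemma 2.** *Let $x$ be regular, and let mode $0$ be present at $(x,R_0)$ with $\omega_0\ge1/R_0$. Let $i+2\nu\le I$, and let*

$$\Theta=k\omega_0+\sum_{j\ne0}k_j\omega_j,\qquad k\ne0,\qquad|k|+\sum_{j\ne0}|k_j|\le2\nu,$$

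*where the coefficients are integers and all modes involved are present at $(x,R_i)$. Then $|\Theta|\ge1/R_{i+2\nu}$.*

*Proof.* Consider the $2\nu$ windows $[1/R_{l+1},1/R_l)$ with $i\le l<i+2\nu$. None contains $\omega_0$, and at most $2\nu-1$ other frequencies occur, so one window is empty.

The modes above this window include mode $0$ and are present at $(x,R_l)$. Their contribution has magnitude at least $\exp[-(\ln R_l)^8]$, by (5). The modes below it contribute at most $2\nu/R_{l+1}$. The difference exceeds $1/R_{l+1}$. ∎

## V. Mode Transitions

**Proposition 2.** *Let $\beta=1$, and suppose that $e_n(t)\le\epsilon\le1$ for all $n$ and all $t$ between $t_0$ and $t_1$. Every protected mode of a segment $\Lambda$ satisfies*

$$|E_j(t_1)-E_j(t_0)|\le e^{o(\ell)}\Big\{\sum_{n\in\Lambda}\big[e_n(t_0)^2+e_n(t_1)^2\big]+|t_1-t_0|\,\epsilon\,\big(\epsilon^\nu+e^{-\nu\ell}\big)\Big\}. \tag{7}$$

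*The factor $e^{o(\ell)}$ depends only on $\ell$, $\nu$, and the law of the masses.*

*Proof.* The construction is a Birkhoff normal form for a single action. Label the mode $0$, and let $x$ be a regular site that protects it. Write $H=H_2+H_4$ for the Hamiltonian of the isolated segment.

For a polynomial of bounded degree in $(r_n,p_n)_{n\in\Lambda}$, let the norm be the sum of the magnitudes of its coefficients. Call a quantity *negligible* if it is $O(e^{-A\ell})$ for every $A$. A polynomial has *range* $\rho$ if, apart from a negligible part, it involves only sites with $|n-x|\le\rho$.

Since $L=e^{o(\ell)}$, passing to the variables $z_j,\bar z_j$ or back changes norms by at most a factor $e^{o(\ell)}$. So does composition with $\Phi_t$, uniformly in $t$. Also $\|\{F,G\}\|\le C\|F\|\,\|G\|$.

Let $\Pi$ average over the rotations $z_0\to e^{\mathrm i\theta}z_0$, so that $\{E_0,\Pi F\}=0$ for every $F$. By Proposition 1(a), these rotations involve only sites within $R_1/2$ of $x$, up to negligible terms.

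We construct real homogeneous polynomials $\chi_2,\dots,\chi_\nu$, with $\chi_n$ of degree $2n$ and norm at most $e^{o(\ell)}$. They will be such that

$$\mathcal U=e^{\{\chi_\nu,\cdot\}}\cdots e^{\{\chi_2,\cdot\}}$$

makes $(1-\Pi)\,\mathcal UH$ negligible through degree $2\nu$. All series are formal and are truncated at that degree.

At step $n$, put $i=1+(n-2)(2\nu+1)$, and assume that the earlier $\chi$'s have range $R_i/2$. Let $H^{(n)}$ be the part of degree $2n$ of the current Hamiltonian, and let $f=(1-\Pi)H^{(n)}$.

Then $f$ has range $R_i-1$. For $n=2$, this follows from the locality of the rotations. For $n>2$, every term of $H^{(n)}$ is an iterated bracket containing an earlier $\chi$, and $H$ couples only neighbors.

Let $\gamma$ be the centered Gaussian density with standard deviation $t_*=\ell R_{i+2\nu}$, and set

$$\chi_n=\int dt\,\gamma(t)\int_0^tdu\;f\circ\Phi_u. \tag{8}$$

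Its norm is at most $e^{o(\ell)}$, and

$$\{\chi_n,H_2\}=\bar f-f,\qquad\bar f=\int dt\,\gamma(t)\,f\circ\Phi_t.$$

Expand $f$ in mode variables. In each monomial, the powers of $z_0$ and $\bar z_0$ differ. There are two cases:

- If the monomial contains a mode that is not present at $(x,R_i)$, its coefficient is negligible, because of the range of $f$.
- Otherwise Lemma 2 bounds its frequency $\Theta$, and the average multiplies it by $e^{-\Theta^2t_*^2/2}\le e^{-\ell^2/2}$.

Thus $\bar f$ is negligible. The transformation replaces $H^{(n)}$ by $\Pi H^{(n)}+\bar f$ and leaves lower degrees unchanged.

It remains to check the range of $\chi_n$. Times $|t|>\ell t_*$ contribute negligibly to (8). The generator of $\Phi_u$ is bounded and couples only neighbors. For $|u|\le\ell t_*$, its exponential series shows that matrix elements over distances greater than $C\ell t_*$ are negligible. Hence $\chi_n$ has range $R_i+C\ell t_*\le R_{i+2\nu+1}/2$, which closes the induction. The last index reached is $2\nu^2-\nu<I$.

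Let $F$ be $\mathcal U^{-1}E_0$, truncated at degree $2\nu$. It has range $R_{I-1}$ and norm at most $e^{o(\ell)}$. Since $F-E_0$ starts at degree four,

$$|F-E_0|\le e^{o(\ell)}\sum_{n\in\Lambda}e_n^2. \tag{9}$$

The map $\mathcal U$ preserves brackets, so $\{F,H\}$ is negligible through degree $2\nu$. Its only other part has degree $2\nu+2$ and norm at most $e^{o(\ell)}$.

Along the motion of the whole chain,

$$\dot F=\{F,H\}-v_{a-1}\frac{\partial F}{\partial r_a}+(r_{b+1}+r_{b+1}^3)\frac{\partial F}{\partial p_b}.$$

Both boundary terms have negligible coefficients, because $x$ is regular; if $a=1$, the first one vanishes. Therefore $|\dot F|\le e^{o(\ell)}\epsilon(\epsilon^\nu+e^{-\nu\ell})$. Integrating and using (9) gives (7). ∎

## VI. Results

### A. Spreading Time

A packet that spreads becomes dilute, so Proposition 2 applies even when the total energy is large.

**Theorem 1.** *For almost every mass sequence and every integer $N\ge1$, there is a number $W_*$ such that the following holds for all solutions with $0<\beta E\le N$. Suppose that $W_0=W(t_0)\ge W_*$ and*

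$$M(t_0)\le W_0^2(\ln W_0)^N,\qquad\Omega^2(t_0)\ge(\ln W_0)^{-N}. \tag{10}$$

*Let $t_0\le t_1\le t_0+W_0^N$, and suppose that $W(t)\ge W_0^{1/N}$ on $[t_0,t_1]$.*

*Then, at time $t_1$, the sites $n\le W_0(\ln W_0)^{3N}$ hold at least the fraction $\Omega^2(t_0)/(2\lambda_*)$ of the energy, and*

$$W(t_1)\le W_0(\ln W_0)^{5N}. \tag{11}$$

The first condition in (10) says that the packet is compact. The condition on $W(t)$ only excludes a drastic refocusing.

*Proof.* Take $\nu=10N^2$, $\ell=\lceil\ln W_0\rceil$, and $A=\ell^N$. Let $X$ be as in Lemma 1, so that $A^2W_0\le X\le CA^2W_0$. Let $\mathcal P$ be the set of protected modes of the segments in $[1,X]$.

We first show that $\mathcal P$ holds a definite share of the energy at time $t_0$. The energy beyond $X$ is at most $EM/X^2\le E/A^3$. By Lemma 1 and the Cauchy-Schwarz inequality, the irregular sites of $[1,X]$ hold at most

$$E\left(\frac{X}{R_0W_0}\right)^{1/2}\le\frac{CE}{A^3}. \tag{12}$$

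An unprotected mode with $\omega_j\ge1/R_0$ is at most $e^{-R_0}$ at each regular site of its segment and at the neighboring sites. By orthonormality, such modes together hold at most twice the energy of the irregular sites, plus a negligible fraction of $E$.

The sum of $\omega_j^2E_j$ over all modes of all segments equals $E\Omega^2$, except for terms at the junctions. Those terms are bounded by $C$ times the energies of the adjacent sites, which are irregular. Consequently,

$$E\Omega^2(t_0)\le\lambda_*\sum_{j\in\mathcal P}E_j(t_0)+\frac E{R_0^2}+\frac{CE}{A^3}. \tag{13}$$

Since $\Omega^2(t_0)\ge1/A$, the last two terms are $o(E\Omega^2(t_0))$.

We next show that this share stays in $\mathcal P$. Throughout $[t_0,t_1]$,

$$\sum_ne_n^2\le E^2W_0^{-1/N},$$

so Proposition 2 applies with $\epsilon=EW_0^{-1/(2N)}$. Each segment has $L$ modes, and $|\mathcal P|\le X$. Summing (7), with $E\le N$, gives

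$$\sum_{j\in\mathcal P}|E_j(t_1)-E_j(t_0)|\le E\,e^{o(\ell)}\left[W_0^{-1/N}+W_0^{1+N-5N}\right]. \tag{14}$$

This is also $o(E\Omega^2(t_0))$.

For large $W_0$, the energy in $[1,X]$ at time $t_1$ is therefore at least $E\Omega^2(t_0)/(2\lambda_*)$. The Cauchy-Schwarz inequality then gives $W(t_1)\le CA^2X$. Both assertions follow from $X\le CA^2W_0$. ∎

### B. Time Exponent

**Corollary.** *For almost every mass sequence, the following holds for every $\beta>0$ and every solution with $0<E<\infty$. Suppose that $W(t)\ge t^a$ for some $a>0$ and all large $t$. Let $t_k\to\infty$ be times at which $M\le W^2(\ln t)^A$, for a fixed $A$. Then*

$$\Omega^2(t_k)\,(\ln t_k)^{A'}\to0\qquad\text{for every }A'.$$

*In particular, the three properties*

$$M(t)=O(t),\qquad\liminf_{t\to\infty}\frac{W(t)}{t^{1/2}}>0,\qquad\limsup_{t\to\infty}\Omega(t)>0 \tag{15}$$

*cannot hold together.*

*Proof.* Suppose that the limit fails for some $A'$. Along a subsequence, $\Omega^2(t_k)\ge(\ln t_k)^{-A'-1}$. By (3), $W_0=W(t_k)$ lies between $t_k^a$ and $Ct_k$.

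Choose an integer $N$ larger than $A$, $A'+1$, $\beta E$, and $2/a$. For large $k$, Theorem 1 applies with $t_0=t_k$ and $t_1=t_k+W_0^N$. However, $W(t_1)\ge W_0^{aN}\ge W_0^2$, which contradicts (11). ∎

### C. β-Dependence

For a normalized mode $\psi$ of the semi-infinite harmonic chain, define $E_\psi$ as in (4).

**Theorem 2.** *Almost surely, the harmonic chain has a complete set of square-summable modes. For each such mode $\psi$ and each integer $N\ge1$, all solutions with sufficiently small $\beta E$ satisfy*

$$|E_\psi(t)-E_\psi(0)|\le E\,(\beta E)^{1-1/N}\qquad\text{for }|t|\le(\beta E)^{-N}. \tag{16}$$

Completeness is the familiar localization property [2,3]. It is included because it follows from the same estimates.

*Proof.* Take $\nu=N+1$. Let $\psi\ne0$ be a polynomially bounded solution of the mode equation with $\psi(0)=0$ and $0<\omega^2\le\lambda_*$. Then $\psi(1)\ne0$.

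Site $1$ is regular for all large $\ell$, so Proposition 1(a) gives

$$|\psi(n)|\le e^{-3R_0}\qquad\text{for }2R_0^9+1<n<L-R_0^9.$$

These intervals overlap for consecutive $\ell$. Hence $\psi$ is square summable, and its weight beyond $2R_0^9+1$ is negligible.

By Shnol's theorem, a polynomially bounded solution exists for spectrally almost every $\omega^2$. There is no square-summable solution at $\omega=0$. Completeness follows.

Normalize $\psi$. On $[1,L]$ it solves the segment equation with error $O(e^{-3R_0})$. Its expansion therefore has negligible weight on modes with $|\omega_j^2-\omega^2|>e^{-R_0}$. It also has negligible weight on modes not present at $(1,R_1)$.

By (5) with $R=R_1$, only one mode remains. That mode equals $\pm\psi$ up to a negligible error, and it is protected because $\psi(1)\ne0$.

Apply Proposition 2 with $\epsilon=E$ and $\ell=\lceil\ln(1/E)\rceil$. For $|t|\le E^{-N}$, the right side of (7) is at most $E^{2-o(1)}$. Restoring $\beta$ gives (16). ∎

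If the chain starts at rest in the mode $\psi$, then $E_\psi(0)=E-O(\beta E^2)$. All but a fraction $2(\beta E)^{1-1/N}$ of the energy thus remains in that mode throughout the interval in (16).

## VII. Discussion

### A. Transport Coefficient

The diffusion law for the participating masses defines a coefficient through the growth of $W^2$. Under the hypotheses of Theorem 1, with $t_1=t_0+W_0^N$,

$$\frac{W(t_1)^2-W(t_0)^2}{t_1-t_0}\le W_0^{3-N}.$$

On these time scales, the coefficient is smaller than any power of the energy density $E/W_0$. Theorem 2 is the corresponding statement for the initial decay of an eigenstate. It is consistent with the sharp drop in transport at small $\beta$ reported in Ref. [4].

### B. Time Scale

The threshold $W_*$ depends on the mass sequence and has not been estimated. The theorems therefore do not conflict with the finite-time data of Ref. [4], and they do not determine the concentration dependence seen there. They also concern individual chains, whereas those data are ensemble averages.

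### C. Low Frequency Modes

No upper bound on $M$ alone is claimed beyond (3). A small amount of energy in long waves can dominate $M$ while the bulk remains at rest [5].

The Corollary also leaves open power-law spreading in which $\Omega$ tends to zero. Such a process would have to move essentially all of the energy into ever longer waves. This is the opposite of the picture drawn from the simulations, but it is not excluded here.

## VIII. Conclusion

In an FPU-β chain with binary isotopic disorder, diffusive spreading of energy held at finite frequencies can only be transient. As a compact packet dilutes, its finite-frequency modes stop exchanging energy for times longer than any power of its width. This holds at every anharmonicity and excludes subdiffusive power laws of the same kind. Neither a continuous distribution of masses nor a gap at zero frequency is needed.

## Appendix: Resonance Analysis

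Constants here depend only on $c$, $m_I$, and $d$. For $\lambda=\omega^2\in(0,\lambda_*]$, the transfer matrix is

$$T_n(\lambda)=\begin{pmatrix}2-\lambda m_n&-1\\1&0\end{pmatrix}.$$

Write $g_B$ for the product over a segment $B$, with later sites on the left, and $g_n=g_{[1,n]}$. The two possible matrices, $T_\circ$ and $T_I$, differ by shears:

$$S=T_IT_\circ^{-1}=\begin{pmatrix}1&\theta\\0&1\end{pmatrix},\qquad S'=T_\circ^{-1}T_I=\begin{pmatrix}1&0\\-\theta&1\end{pmatrix},\qquad\theta=\lambda(1-m_I).$$

For any unitary representation $\pi$, put $P=(1-c)\pi(T_\circ)+c\,\pi(T_I)$. Then

$$\|f\|^2-\|Pf\|^2=c(1-c)\,\|\pi(T_I)f-\pi(T_\circ)f\|^2.$$

Apply this to $f$ and to $Pf$, and use $\pi(S)\pi(T_\circ)f=\pi(T_I)f$. The result is

$$\|\pi(S)Pf-Pf\|^2+\|\pi(S')Pf-Pf\|^2\le C\left(\|f\|^2-\|P^2f\|^2\right). \tag{A1}$$

### 1. Growth Rate

The use of a spectral gap follows Shubin, Vakilian, and Wolff [15].

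**Lemma A1.** *The average of $\|g_n\|^{-1}$ is at most $Ce^{-\kappa\lambda^2n}$.*

*Proof.* Let $\pi$ be the action on $L^2(\mathbb R^2)$. Suppose that $\|f\|=1$ and $\|P^2f\|^2=1-\delta^2$. Choose an integer $k\le C/\lambda$ with $k|\theta|\ge2$.

The cone $|x|<|y|$ and its images under $S^k$ and $S^{2k}$ are disjoint. By (A1), the norm of $Pf$ on this cone is at most $3^{-1/2}+Ck\delta$. Using $S'$ gives the same bound on $|y|<|x|$. Thus

$$1-\delta^2\le2\left(3^{-1/2}+Ck\delta\right)^2,$$

so $\delta\ge\kappa\lambda$ and $\|P^2\|\le1-\kappa\lambda^2$.

Now let $f$ be the indicator of the unit disk. The disk and its image under $g$ share at least the fraction $\|g\|^{-1}$ of their area. Evaluating $\langle f,P^nf\rangle$ proves the lemma. ∎

### 2. Several Frequencies

For fixed parameters, the next estimate is related to the regularity of stationary measures [16]. Its first step is an escape argument of the kind used in Ref. [17]; much stronger uniform escape bounds appear in Ref. [18]. What is needed here is control as the frequencies approach each other or zero.

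**Lemma A2.** *Let $0<\sigma\le1/2$, and let $\lambda_1,\dots,\lambda_d\in[\sigma,\lambda_*]$ be at least $\sigma$ apart. Put $\mathbf g_n=\bigotimes_ig_n(\lambda_i)$, with the same masses in every factor. For unit vectors $u,v$ and $K\ge1$:*

*(a) For every $n$, $\ \Pr\left(\|\mathbf g_nv\|<\sigma^{CK}\|\mathbf g_n\|\right)\le e^{-K}$.*

*(b) If $n\min_i\lambda_i^2\ge CK\ln(1/\sigma)$, then $\Pr\left(|\langle u,\mathbf g_nv\rangle|<\sigma^{CK}\|\mathbf g_n\|\right)\le Ce^{-K}$.*

*Proof.* In the first two steps, the $\lambda_i$ are arbitrary distinct points of $(0,\lambda_*]$, and $S,S'$ denote the tensor products of the shears.

*Step 1: no finite orbits.* Let $\mathsf e_i$ and $\mathsf f_i$ be the upper and lower nilpotent matrix units acting in factor $i$. A subspace with a finite orbit under the group generated by $S,S'$ is invariant under positive powers of both. It is therefore invariant under the logarithms of those powers, and hence under

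$$\mathsf X=\sum_i\theta_i\mathsf e_i,\qquad\mathsf Y=\sum_i\theta_i\mathsf f_i.$$

Repeated commutation with $[\mathsf X,\mathsf Y]$ produces $\sum_i\theta_i^{2k+1}\mathsf e_i$ and $\sum_i\theta_i^{2k+1}\mathsf f_i$ for all $k\ge0$. The $\theta_i^2$ are distinct and nonzero, so Vandermonde's determinant isolates each $\mathsf e_i$ and $\mathsf f_i$. These generate all matrices. Every nonzero proper subspace thus has an infinite orbit.

*Step 2: escape from hyperplanes.* Let $Y$ be such a subspace, and let $f_i$ be the probability distribution of $\mathbf g_iY$. Apply (A1) to the permutation representation on subspaces, with counting measure. The right sides telescope, so for some $1\le i\le k$, both shears change $f_i$ by at most $Ck^{-1/2}$ in norm.

More than $j$ distinct subspaces lie within $j$ shear steps of a maximum of $f_i$. At one of them $f_i\le1/j$. Choosing $j\approx k^{1/4}$ gives

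$$\|f_k\|^2\le\|f_i\|^2\le\max f_i\le\frac1j+Cjk^{-1/2}\le Ck^{-1/4}.$$

The left side is the probability that two independent copies of $\mathbf g_kY$ coincide.

Let $\varepsilon_p(n)$ be the supremum of $\Pr(\mathbf g_nY\perp u)$ over $p$-dimensional $Y$, unit $u$, and the $\lambda_i$. Write $\mathbf g_{n+k}=h\,\mathbf g_k$, and apply the Cauchy-Schwarz inequality in $h$. Two different copies of $\mathbf g_kY$ span at least $p+1$ dimensions, so

$$\varepsilon_p(n+k)^2\le\varepsilon_{p+1}(n)+Ck^{-1/4}.$$

Since $\varepsilon_{2^d}=0$, downward induction yields a fixed $n_0$ with $\varepsilon_1(n_0)\le1/10$.

*Step 3: a quantitative bound.* Take any set of mass patterns of length $n_0$ with total probability greater than $1/10$. Let $\Psi$ be the sum of $\langle u,\mathbf g_{n_0}v\rangle^2$ over these patterns.

The function $\Psi$ is a polynomial on the compact set where $0\le\lambda_i\le\lambda_*$ and $\|u\|=\|v\|=1$. By Step 2, it vanishes only where

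$$\Delta=\prod_i\lambda_i\prod_{i<j}(\lambda_i-\lambda_j)$$

vanishes. The Łojasiewicz inequality [19] states that such an inclusion of zero sets, for polynomials on a compact semialgebraic set, implies $|\Delta|^C\le C|\Psi|$. There are finitely many sets of patterns, so

$$\Pr\left(|\langle u,\mathbf g_{n_0}v\rangle|<\sigma^C\right)\le1/10. \tag{A2}$$

Put $\rho(n)=\|\mathbf g_nv\|/\|\mathbf g_n\|$. For $n>n_0$, write $\mathbf g_n=h\,\mathbf g_{n_0}$, condition on $h$, and take $u$ to be its leading right singular vector. With $\delta=\sigma^C$ for a larger $C$, Eq. (A2) gives

$$\Pr(\rho(n)<\delta)\le1/10. \tag{A3}$$

For $n\le n_0$ this is automatic, because the matrices and their inverses are bounded.

*Step 4: iteration.* Let $n_*$ be the first time that $\rho<\delta^2$. On the event $n_*\le n$, write $\mathbf g_n=h\,\mathbf g_{n_*}$. Apply (A3) to $h$ and the leading left singular vector of $\mathbf g_{n_*}$. With conditional probability at least $9/10$,

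$$\|\mathbf g_n\|\ge\delta\|h\|\,\|\mathbf g_{n_*}\|,$$

and then $\rho(n)<\delta$. Comparison with (A3) shows that $\Pr(n_*<\infty)\le1/9$.

At the stopping time, $\rho(n_*)\ge\delta^2/C$. Restart there with the normalized vector $\mathbf g_{n_*}v$, and call the new ratio $\rho'$. Submultiplicativity of the norm gives $\rho(n_*+k)\ge\rho(n_*)\rho'(k)$. For integer $K$, reaching a value below $(\delta^2/C)^K$ thus requires $K$ successive stops. This has probability at most $9^{-K}$, which proves (a).

*Step 5: matrix elements.* Transposing $T_n$ is the same as conjugating it by $\mathrm{diag}(1,-1)$. Hence (a) also holds for $\mathbf g_n^{\mathsf T}u$. Let $\delta_1=\sigma^{CK}\le1/4$ be the threshold in (a).

Under the length condition, Lemma A1 shows that every factor of $\mathbf g_n$ has norm at least $\delta_1^{-2}$, except with probability $Ce^{-K}$. Then

$$\mathbf g_n/\|\mathbf g_n\|=y\,y'^{\mathsf T}+\mathsf R,\qquad\|\mathsf R\|\le\delta_1^4,$$

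with unit vectors $y,y'$. The two one-sided bounds give $|\langle u,y\rangle|\ge\delta_1/2$ and $|\langle y',v\rangle|\ge\delta_1/2$. This proves (b). ∎

### 3. Green's Function

For a segment $B\subset\Lambda$, let $\mathcal A_B$ be the corresponding principal submatrix of $\mathcal A_\Lambda$, and put $G_B(\lambda)=(\mathcal A_B-\lambda m)^{-1}$. The eigenvalues of $B$ are its poles. The norm of $G_B$ is comparable to the inverse distance from $\lambda$ to those eigenvalues.

**Lemma A3.** *Let $s\le1/2$, $\lambda\in[s,\lambda_*]$, $K\ge1$, and $|B|s^2\ge CK\ln(1/s)$. Except with probability $C|B|^2e^{-K}$,*

$$|G_B(x,y;\lambda)|\le s^{-CK}e^{-\kappa s^2|x-y|}\qquad\text{for all }x,y\in B. \tag{A4}$$

*Proof.* For $B=[a,b]$ and $x\le y$, Cramer's rule gives

$$G_B(x,y)=\frac{\mathcal D_{[a,x-1]}\,\mathcal D_{[y+1,b]}}{\mathcal D_B},$$

where $\mathcal D_B=\det(\mathcal A_B-\lambda m)$. Each determinant is a matrix element of the corresponding transfer matrix between fixed vectors.

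Lemma A2(b), with $d=1$, gives $|\mathcal D_B|\ge s^{CK}\|g_B\|$. Two applications of Lemma A2(a), each to a leading singular vector, give

$$\|g_B\|\ge s^{CK}\|g_{[a,x-1]}\|\,\|g_{[x,y]}\|\,\|g_{[y+1,b]}\|.$$

Hence $|G_B(x,y)|\le s^{-CK}/\|g_{[x,y]}\|$. Apply Lemma A1 with Markov's inequality, and sum the exceptional probabilities over $x,y$. ∎

### 4. Localization

We prove Proposition 1(a) by the standard two-box method [20]. Put $s=R^{-2}$, $D=R^9$, and $B_n=[n-D,n+D]\cap\Lambda$. Call $n$ *bad at* $\lambda$ if $\lambda$ is an eigenvalue of $B_n$, or if $|G_{B_n}(n,y;\lambda)|>e^{-4R}$ for some $y=n\pm D$ in $B_n$.

Use Lemma A3 with $K=R^4$. By Fubini's theorem and Markov's inequality, the bad values $\lambda\in[s,\lambda_*]$ have total length at most $e^{-R^4/5}$, except with probability $e^{-R^4/5}$. They form at most $CD$ intervals or points, because the entries of $G_{B_n}$ are rational functions of degree $O(D)$.

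Let $|n'-n|>2D$, so that $B_{n'}$ is independent of $B_n$. Condition on $B_n$, and choose one point in each bad interval. Apply Lemma A3 to $B_{n'}$ at these points, with $K=R^2$. Except with probability $CD^3e^{-R^2}$, it gives

$$\|G_{B_{n'}}\|\le e^{R^3},\qquad|G_{B_{n'}}(n',n'\pm D)|\le e^{-5R}.$$

By the resolvent identity, $n'$ is then not bad anywhere in those intervals.

There are at most $e^{2R}$ pairs of sites. Thus, except with probability $e^{-R}$, the bad sites at each $\lambda$ form a set of diameter at most $2D$. At any other site, a solution of the mode equation on $B_n$ satisfies $|\psi(n)|\le2e^{-4R}\max|\psi|$. This proves both parts of (a).

### 5. Level Spacing

From now on, put

$$K=(\ln R)^2,\qquad\sigma=e^{-(\ln R)^4},\qquad\eta=e^{-(\ln R)^7}.$$

Events of probability at most $R^Ce^{-K}$ will be discarded. Consider two disjoint segments of length at most $10D$, the second of length at least $D$. Condition on the first, and apply Lemma A3 to the second. This gives the following property.

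**(S1)** Each eigenvalue of the first segment that is at least $s/4$ lies at distance at least $\sigma$ from all eigenvalues of the second.

Now let $B=[x-4D,x+5D]\cap[1,\infty)$, and write $B=[a,b]$. Suppose that a closed interval $J\subset[s/4,\infty)$ of length less than $\sigma$ contains two eigenvalues of $B$.

By interlacing, deleting any site leaves an eigenvalue in $J$, either on its left or on its right. Take the largest $k$ for which $[k+1,b]$ has one. Deleting $k+1$ shows that $[a,k]$ has one too. One of these two segments has length at least $D$, contrary to (S1). A union bound over $k$ therefore gives a second property.

**(S2)** The eigenvalues of $B$ that are at least $s/4$ are at least $\sigma$ apart.

### 6. Frequency Combinations

We now prove Proposition 1(b). The idea is to cut $B$ where the chosen modes have become small, and to use the randomness beyond the cut.

*Reduction to $B$.* By part (a), the chosen modes are at most $e^{-3R}$ for $|n-x|\ge3D$. Their restrictions to $B$ are nearly orthonormal and solve its mode equation with error $O(e^{-3R})$.

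By (S2), they lie within $e^{-2R}$ of distinct eigenvectors of $B$, and their frequencies differ from those of the eigenvectors by at most $e^{-2R}$. It suffices to treat these eigenvectors, again called $\psi_j$. They have eigenvalues $\lambda_j\ge s/2$ and weight at most $e^{-R}$ on $[x+3D,b]$.

*Choice of the cut.* Let

$$\tau(n)=\max_j\sum_{k\ge n}m_k\psi_j(k)^2,$$

and take the first $n$ with $\tau(n)\le\eta$. Then $a<n\le x+3D$. The mode equation gives $\tau(n-1)\le C\tau(n)$, so $\tau(n)\ge\kappa\eta$.

Put $B_-=[a,n]$ and $B_+=[n+1,b]$. Let $B_+'$ carry an independent copy of the masses of $B_+$, and let $B'$ be $B_-$ joined to $B_+'$. Taking a union bound over all possible cuts, we may assume (S2) for $B'$, and (S1) for the pairs $(B_-,B_+)$ and $(B_-,B_+')$.

The restriction of $\psi_j$ to $B_-$ is an approximate eigenvector, with error $O(\eta^{1/2})$. Hence $\lambda_j$ lies at least $\sigma/2$ from the spectra of both $B_+$ and $B_+'$. On $B_+$,

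$$\psi_j=\psi_j(n)\,G_{B_+}(\cdot,n+1;\lambda_j).$$

Since $\sigma^{-1}=\eta^{-o(1)}$, it follows that

$$\max_j\psi_j(n)^2=\eta^{1+o(1)}. \tag{A5}$$

*Secular equation.* Let $w(\lambda)=G_{B_+}(n+1,n+1;\lambda)$. Define $w'$ in the same way for $B_+'$, and put $\zeta=w-w'$.

Extend $\psi_j$ from $B_-$ to $B'$ by $\psi_j(n)\,G_{B_+'}(\cdot,n+1;\lambda_j)$. The extension $\psi_j'$ has norm $1+o(1)$. With $\mathbf 1_n$ the unit vector at site $n$,

$$(\mathcal A_{B'}-\lambda_jm)\,\psi_j'=\zeta(\lambda_j)\,\psi_j(n)\,\mathbf 1_n.$$

Thus $B'$ has a unique eigenvalue $\mu_j$ within $\eta^{1/2-o(1)}$ of $\lambda_j$. Its normalized eigenvector $\phi_j$ can be chosen to have overlap $\alpha_j=1+o(1)$ with $\psi_j'$. The $\mu_j$ are distinct, so they are at least $\sigma$ apart.

Let $h_j(\lambda)$ be $G_{B'}(n,n;\lambda)$ with the pole at $\mu_j$ removed. Project the last equation on $\phi_j$, and also solve it at site $n$. With $\zeta$ and $h_j$ evaluated at $\lambda_j$, this gives

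$$(\mu_j-\lambda_j)\,\alpha_j=\phi_j(n)\,\zeta\,\psi_j(n),\qquad(1-h_j\zeta)\,\psi_j(n)=\alpha_j\phi_j(n). \tag{A6}$$

Between $\lambda_j$ and $\mu_j$, the functions $w,w',h_j$ and their first derivatives are at most $C\sigma^{-2}$. Hence (A6) improves the estimate to $|\mu_j-\lambda_j|\le\eta^{1-o(1)}$.

From here on, $w_j,w_j',\zeta_j,h_j$ denote values at $\mu_j$.

*Use of the masses beyond the cut.* Condition on the masses of $B'$, and fix distinct eigenvalues $\mu_j\ge s/3$ of $B'$. Only the $w_j$ remain random. Let $Q$ be any polynomial of degree at most one in each $w_j$, with coefficients determined by $B'$. Let $\|Q\|$ be the Euclidean norm of its coefficients.

The first row of $g_{B_+}(\mu_j)$ is $\mathcal D_{B_+}(\mu_j)\,(1,-w_j)$. Therefore

$$Q(w)\prod_j\mathcal D_{B_+}(\mu_j)$$

is a matrix element of $\mathbf g=\bigotimes_jg_{B_+}(\mu_j)$ between a fixed unit vector and a vector of norm $\|Q\|$. The product of determinants has magnitude at most $\|\mathbf g\|$.

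Since $|B_+|\ge2D$, Lemma A2(b) applies. Except with probability $Ce^{-K}$,

$$|Q(w)|\ge\sigma^{CK}\|Q\|=\eta^{o(1)}\|Q\|. \tag{A7}$$

We use (A7) for the polynomials $1-h_j\zeta_j$, and for

$$Q=\Theta_0\prod_j(1-h_j\zeta_j)-\sum_jk_jb_j\zeta_j\prod_{i\ne j}(1-h_i\zeta_i),$$

where

$$\Theta_0=\sum_jk_j\sqrt{\mu_j},\qquad b_j=\frac{\phi_j(n)^2}{2\sqrt{\mu_j}}.$$

There are at most $R^C$ choices of the cut, the eigenvalues of $B'$, and the integers $k_j$. We may therefore assume (A7) for all of them at once. This covers the particular cut and eigenvalues selected above, even though that selection depended on $B_+$.

The polynomial $1-h_j\zeta_j$ equals one at $w_j=w_j'$, so its norm is at least $\kappa\sigma$. Hence $|1-h_j\zeta_j|=\eta^{o(1)}$. Equations (A5) and (A6) now give $\max_jb_j=\eta^{1+o(1)}$ and

$$\sqrt{\lambda_j}=\sqrt{\mu_j}-\frac{b_j\zeta_j}{1-h_j\zeta_j}+O(\eta^{3/2}). \tag{A8}$$

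At $\zeta=0$, the polynomial $Q$ satisfies $\partial Q/\partial\zeta_j+h_jQ=-k_jb_j$. Thus $\|Q\|\ge\sigma^C\max_jb_j$. Combining (A7) and (A8),

$$\Big|\sum_jk_j\sqrt{\lambda_j}\Big|\ge\frac{|Q(w)|}{\prod_j|1-h_j\zeta_j|}-C\eta^{3/2}\ge\eta^{1+o(1)}.$$

Even after subtracting the error $O(e^{-2R})$ from the reduction to $B$, this exceeds $\exp[-(\ln R)^8]$. The discarded events have total probability at most $e^{-R}+R^Ce^{-K}\le\exp[-\frac12(\ln R)^2]$. Proposition 1 follows. ∎
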